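\documentclass[a4paper, 12pt]{article}
\usepackage{enumerate, theorem}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[height=22.5cm, width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}} }

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{On the proper images of $q$-complete complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\parag{Abstract} It is an old question whether the image $Y$ of a $q$-complete complex space by a finite holomorphic map is $q$-complete. We answer the stable form of this question: the product $Y\times\PP^N$ is $(q+N)$-complete as soon as $N$ exceeds a bound which depends only on the dimension of $Y$. More generally, stable $q$-completeness passes to the image by every proper holomorphic map. No assumption is made on the singularities or on the ramification.\\
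It follows that an $n$-dimensional proper image of a $q$-complete space has the homotopy type of a CW complex of dimension at most $n+q-1$. The original question, which is the case $N=0$, is not settled here.

\parag{AMS classification} 32 F 10 - 32 C 15 - 32 C 18 - 32 H 35.

\parag{Key words} $q$-Complete Space - Finite Map - Normalization - Generating Family - Homotopy Type.

\tableofcontents

\section*{Introduction}

By a theorem of Narasimhan [N.62], the image of a Stein space by a finite holomorphic map is Stein. One would like to know whether the same holds for the $q$-complete spaces of Andreotti and Grauert [A-G.62]; see [V.94] and [I.15], and the survey [C.97] for the background. The answer is positive when $q$ is at least the dimension, by Ohsawa's theorem [O.84]. For general $q$, two consequences of $q$-completeness are known to descend. One is the vanishing of coherent cohomology in degrees $\geq q$ (V\^aj\^aitu [V.94]). The other is the existence of an exhaustion which is $q$-convex with corners (Ioni\c{t}\u{a} [I.15]). Neither gives a smooth function with the required number of positive Levi eigenvalues. Indeed a sum of $q$-convex functions need not be $q$-convex, so one cannot take traces, and the smoothing of corners in dimension $n$ replaces $q$ by $n-[n/q]+1$ (see [D-F.85]).

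We show that such a function exists after multiplication by a projective space. If $X$ is $q$-complete, $\pi : X\to Y$ is finite and surjective and $n=\dim Y\geq 1$, then {\em $Y\times\PP^N$ is $(q+N)$-complete for every $N\geq 14\,n^4$}. With another bound for $N$ this is true for every proper surjective map (theorem \ref{main}). For a manifold $Y$, the number of positive eigenvalues obtained on $Y\times\PP^N$ is $n-q+1$, which is the number required on $Y$ itself. For this reason the homotopical consequences of $q$-completeness, torsion and fundamental group included, hold for $Y$ with no loss (theorem \ref{appl}). We are not able to remove the factor $\PP^N$, so our answer to the original question is a partial one.

The proof uses functions $F(y,x)$ of a point $y\in Y$ and of auxiliary real variables $x$, subject to a condition only at the critical points in $x$. The idea of such {\em generating families} comes from symplectic topology (see for instance [Vi.92]). In section 1 we turn a generating family into a $(q+N)$-convex exhaustion of $Y\times\PP^N$; the critical points at which the Hessian in $x$ has many positive eigenvalues turn out to be harmless. In section 2 we place the different branches of a $q$-convex function at different critical points. We then add variables until all the other critical points are harmless, much as connectivity is gained in Milnor's iterated joins [M.56]. Near the ramification and the singularities we use functions with logarithmic poles, as in Demailly's paper [De.90]. Section 3 concludes by induction on the dimension.

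\section{Stably $q$-complete spaces}

Complex spaces are reduced, countable at infinity and of finite dimension. Analytic subsets are closed. An integer $q\geq 1$ is fixed throughout.

\subsection{Definition and first properties.}

A real function on a complex space is {\em $q$-convex} if, in local embeddings, it is induced by $C^\infty$ functions whose Levi forms have at most $q-1$ non positive eigenvalues. The space is {\em $q$-complete} if it has a $q$-convex exhaustion. So $1$-complete means Stein.

\begin{defn}\label{stable}
A complex space $Y$ is {\bf\em stably $q$-complete} if there is a connected compact complex manifold $Z$ such that $Y\times Z$ is $(q+\dim Z)$-complete.
\end{defn}

We shall need Levi forms at singular points, and we use the following convention. If $Y$ is analytic in an open set $\Omega\subset\C^e$, a {\bf smooth function} on $Y$ is a real section of the quotient of the sheaf $\mathcal{C}^\infty_\Omega$ by the ideal generated by the holomorphic equations of $Y$ and their conjugates. By Hadamard's lemma this does not depend on the embedding, and one can compose with $C^\infty$ functions of real variables. There are partitions of unity, so smooth functions extend from analytic subsets. The same definition applies when real parameters are present. At regular points nothing is changed.

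The Levi form $L\Phi$ of a smooth function $\Phi$ is well defined on the Zariski tangent space $T_yY$, because $\partial\bar\partial(af)$ vanishes on $T_yY$ when $f$ is a holomorphic equation of $Y$. A {\bf metric} $\omega$ on $Y$ is a family of Hermitian forms on the spaces $T_yY$ which is locally induced by a continuous Hermitian metric of the ambient space. Two metrics are locally comparable.

\begin{defn}\label{positive}
Let $E$ be a finite dimensional complex vector space, possibly zero, and let $p\in\mathbb{Z}$. A Hermitian form on $T_yY\oplus E$ is {\bf\em $p$-positive} if it has at least $\dim T_yY-p+1$ positive eigenvalues.
\end{defn}

\begin{lemma}\label{open}
Let $Y$ be analytic in an open set of $\C^e$, and let $(L_t)$ be a continuous family of Hermitian forms on $\C^e\oplus E$, parametrized by a metric space. The set of $(y,t)$ such that $L_t$ is $p$-positive on $T_yY\oplus E$ is open.
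\end{lemma}

\parag{Proof} The set is empty if $p+\dim E\leq 0$. Otherwise the condition fails exactly when $L_t\leq 0$ on some subspace of $T_yY\oplus E$ of dimension $p+\dim E$. The Grassmannian is compact, and a limit of Zariski tangent vectors is a Zariski tangent vector. $\hfill\blacksquare$

\parag{Remarks}
\begin{enumerate}[i)]
\item Let $\Phi$ be smooth on $Y\times\PP^N$ and suppose that $L\Phi$ is $q$-positive on $T_yY\oplus T_\zeta\PP^N$ at each point $(y,\zeta)$. Then $\Phi$ is $(q+N)$-convex. To see this, embed the germ of $Y$ at $y$ in a space of dimension $\dim T_yY$.
\item We shall often choose a {\bf sufficiently small} function $\kappa>0$. By this we mean $\kappa=\sum\varepsilon_a\theta_a$, where $(\theta_a)$ is a fixed locally finite smooth partition of unity with compact supports and $0<\varepsilon_a\leq 1$. Suppose that, over each compact set, a property holds as soon as the finitely many relevant $\varepsilon_a$ are small. Then it holds everywhere for a suitable $\kappa$.
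\end{enumerate}

\subsection{Generating families.}

From now on $n\geq 1$ is an integer with $n\geq\dim Y$, and $I:=[-1,1]$. A {\bf family} over an open set $W\subset Y$ is a smooth function $F(y,x)$ on $W\times I^r$.

\parag{Terminology} Let $(y,x)\in W\times I^r$. Call an index $i$ {\em free} if $|x_i|<1$, and let $J$ be the set of free indices.
\begin{itemize}
\item The point $(y,x)$ is {\bf critical} if $\partial F/\partial x_i=0$ for $i\in J$ and $x_i\,\partial F/\partial x_i\geq 0$ for $i\notin J$. Equivalently, $d_xF(x'-x)\leq 0$ for all $x'\in I^r$.
\item The {\bf coindex} of $F$ at $(y,x)$ is the number of positive eigenvalues of the matrix $(\partial^2F/\partial x_i\partial x_l)_{i,l\in J}$.
\item We denote by $L_F$ the Levi form at $(y,0)$ of the function $(y',w)\mapsto F(y',x+w+\bar w)$, where $w\in\C^J$. It is a Hermitian form on $T_yY\oplus\C^J$. Forms on $T_yY$ are regarded as forms on this space by projection.
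\end{itemize}

\begin{defn}\label{adm}
A family $F$ is {\bf\em $j$-admissible} if $L_F$ is $q$-positive at every critical point of coindex $<j$. A {\bf\em generating family} on $Y$ is an $n$-admissible family over $Y$ such that $y\mapsto\min_xF(y,x)$ is an exhaustion.
\end{defn}

\begin{lemma}\label{basic}
\begin{enumerate}[i)]
\item The critical points form a closed set. Each of the conditions ``the coindex is $\geq j$'' and ``$L_F$ is $q$-positive'' is stable under small changes of the point and $C^2$-small changes of a local representative of $F$.
\item Let $(y,x,u)$ be a critical point of a family $G(y,x,u)$. Then $(y,x)$ is critical for the family $G(\cdot,\cdot,u)$, whose Hessian and Levi form at $(y,x)$ are restrictions of those of $G$.
\end{enumerate}
\end{lemma}

\parag{Proof} An index which is free at a point is free at nearby points, and restriction to a subspace does not increase the number of positive eigenvalues. So i) follows from lemma \ref{open} and the second description of critical points. Assertion ii) is clear. $\hfill\blacksquare$\\

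By ii), admissibility at a critical point can be checked after freezing some of the variables. In particular we may add variables on which a family does not depend.

\subsection{The associated function on $Y\times\PP^N$.}

The next lemma serves only for singular spaces. It is a variant of a construction in [De.90].

\begin{lemma}\label{normal}
Let $\omega$ be a metric and $C$ a continuous function on $Y$. There is a smooth function $\lambda\geq 0$ on $Y$ such that, at every point, $L\lambda\geq-\omega$ and $L\lambda-C\omega$ has at most $n$ non positive eigenvalues.
\end{lemma}

\parag{Proof} Put $Y_n:=Y$ and let $Y_{j-1}$ be the singular set of $Y_j$, so that $Y_{-1}=\emptyset$. Put $\omega':=\omega/(n+1)$. Starting from $\lambda_{-1}:=0$, we construct $\lambda_j\geq 0$ such that $L\lambda_j\geq-(j+1)\omega'$ on $Y$ and $L\lambda_j-C\omega-(n-j)\omega'$ is $(n+1)$-positive on $T_yY$ for $y\in Y_j$. Then $\lambda_n$ is the required function.

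The second property of $\lambda_{j-1}$ holds on an open neighbourhood $W$ of $Y_{j-1}$. Cover $Y_j\setminus W$ by a locally finite sequence of small compact sets $K_a\subset Y_j\setminus Y_{j-1}$, $a\geq 1$. Near $K_a$ choose generators $f=(f_1,\dots,f_l)$ of the ideal of $Y_j$, and a cut-off function $\theta\geq 0$ equal to $1$ near $K_a$. The functions
$$ g_\varepsilon:=\varepsilon\log(1+\varepsilon^{-3/2}|f|^2) $$
are plurisubharmonic and tend to $0$ in $C^1$ when $\varepsilon\to 0$. Hence $L(\theta g_\varepsilon)\geq-2^{-a}\omega'$ for small $\varepsilon$. At $y\in K_a$ we have $L(\theta g_\varepsilon)=\varepsilon^{-1/2}|df|^2$, and the kernel $T_yY_j$ of this form has dimension $\leq n$. By lemma \ref{open} and compactness,
$$ L(\lambda_{j-1}+\theta g_\varepsilon)-C\omega-(n-j+1)\omega' $$
is $(n+1)$-positive on $K_a$ for small $\varepsilon$. Choose such a function $\theta g_\varepsilon$ for each $a$ and add them all to $\lambda_{j-1}$. This gives $\lambda_j$. $\hfill\blacksquare$

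\begin{prop}\label{realize}
If $Y$ has a generating family in $r\geq 1$ variables, then $Y\times\PP^N$ is $(q+N)$-complete whenever $N+1\geq(r+1)(n+1)$.
\end{prop}

\parag{Proof} Let $F$ be the family. Let $\Delta\subset\R^r$ be a simplex, with vertices $a_0,\dots,a_r$, which contains $I^r$ in its interior.

\smallskip
-- {\em First step.} We construct a smooth function $G$ on $Y\times\R^r$ such that:
\begin{enumerate}[(1)]
\item wherever $d_xG=0$, either the coindex of $G$ is $\geq n$ or $L_G$ is $q$-positive (here all indices are free);
\item $d_xG(x)<0$ for $x\in\partial\Delta$;
\item $G$ is bounded below by an exhaustion of $Y$.
\end{enumerate}
Let $p_0:\R\to I$ be smooth and odd, with $p_0'>0$ on $]-1,1[$ and $p_0=1$ on $[1,\infty[$. Put $p(x):=(p_0(x_1),\dots,p_0(x_r))$. Let $b$ be a smooth function on $\R$ which vanishes on $I$ and satisfies $t\,b'(t)>0$ outside $I$. For positive smooth functions $\kappa$ and $\Lambda$ on $Y$ put
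$$ G_0(y,x):=F(y,p(x))-\kappa(y)|x|^2-\Lambda(y)\sum_ib(x_i). $$
If $|x_i|\geq 1$ then $x_i\,\partial G_0/\partial x_i<0$. So at a zero of $d_xG_0$ the point $x$ is in the open cube, and
\begin{equation}\label{crit}
p_0'(x_i)\,\frac{\partial F}{\partial x_i}(y,p(x))=2\kappa(y)\,x_i\qquad\text{for all } i.
\end{equation}

We claim that $G_0$ satisfies (1) when $\kappa$ is sufficiently small. If not, there are solutions $(y_\nu,x_\nu)$ of (\ref{crit}) which violate (1) and converge to a point $(y,x)$, for functions $\kappa_\nu$ tending to $0$ in $C^2$ near $y$. By (\ref{crit}), the derivative $\partial F/\partial x_i$ at $(y,p(x))$ vanishes if $|x_i|<1$, and its product with $x_i$ is $\geq 0$ if $|x_i|=1$. So $(y,p(x))$ is critical for $F$. The first derivatives of $F$ in the free variables vanish there. Therefore the Hessian and the Levi form of the family $F(y,p(x))$ at $(y,x)$ differ from those of $F$ only by a rescaling of these variables. Since $F$ is $n$-admissible, this contradicts lemma \ref{basic} i).

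Fix such a $\kappa$. The sum $\sum x_i\,b'(x_i)$ has a positive lower bound on $\partial\Delta$, so $G_0$ satisfies (2) when $\Lambda$ is large enough. Finally choose a smooth exhaustion $\rho$ of $Y$ with $\rho<G_0$ on $Y\times I^r$, and a smooth function $\gamma>-1$ on $\R$ with $\gamma'>0$ and $\gamma(t)=t$ for $t\geq 0$. Then $G:=\rho+\gamma(G_0-\rho)$ satisfies (3). It also satisfies (1) and (2), because $d_xG$ is a positive multiple of $d_xG_0$ and $G=G_0$ near $Y\times I^r$.

\smallskip
-- {\em Second step.} Write $\C^{N+1}$ as an orthogonal sum $E_0\oplus\dots\oplus E_r$ with $\dim E_i\geq n+1$, and put
$$ \mu:\PP^N\to\Delta,\quad\mu(\zeta):=\sum_i\frac{|\zeta_i|^2}{|\zeta|^2}\,a_i,\qquad\Phi(y,\zeta):=G(y,\mu(\zeta)). $$
We show that at each point $(y,\zeta)$ one of the following holds:
\begin{enumerate}
\item[(A)] the restriction of $L\Phi$ to $T_\zeta\PP^N$ has at least $n$ positive eigenvalues;
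\item[(B)] $L\Phi$ is $q$-positive on $T_yY\oplus T_\zeta\PP^N$.
\end{enumerate}
Put $x:=\mu(\zeta)$ and lift $\Phi(y,\cdot)$ to $\C^{N+1}\setminus\{0\}$. On a vector $v\in E_i$ orthogonal to $\zeta_i$, the Levi form of the lift takes the value
$$ d_xG(a_i-x)\,|v|^2/|\zeta|^2. $$
So (A) holds if $d_xG(a_i-x)>0$ for some $i$. Otherwise $d_xG(x'-x)\leq 0$ for every $x'\in\Delta$. Taking $x'=0$ and using (2), we see that $x$ is interior to $\Delta$, and hence that $d_xG=0$. In this case all $\zeta_i$ are non zero, so $\partial\mu:T_\zeta\PP^N\to\C^r$ is onto. Since $d_xG=0$, the chain rule gives
$$ L\Phi(v,\xi)=L_G(v,\partial\mu(\xi)). $$
Now (1) gives (A) or (B).

\smallskip
-- {\em Third step.} If $Y$ is a manifold, (A) implies (B) and the proof is finished. In general, the set where (A) fails is closed, hence proper over $Y$, and (B) holds on it. By lemma \ref{open} there is a metric $\omega$ on $Y$ such that $L\Phi-\omega$ is $q$-positive on an open neighbourhood $O$ of this set. Outside $O$ property (A) holds. So, by lemma \ref{open} again, there is a continuous function $C$ on $Y$ such that $L\Phi+C\omega$ has at least $\dim T_yY+n$ positive eigenvalues outside $O$.

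Take $\lambda$ from lemma \ref{normal}. On $O$ we have $L(\Phi+\lambda)\geq L\Phi-\omega$. Outside $O$ we have $L(\Phi+\lambda)\geq L\Phi+C\omega$ on a subspace of codimension at most $n$. In both cases $L(\Phi+\lambda)$ is $q$-positive. By (3), $\Phi+\lambda$ is an exhaustion. $\hfill\blacksquare$

\section{Construction of admissible families}

In this section $B$ is a nowhere dense analytic subset of $Y$ which contains the singular set.

\subsection{Tame families.}

The families that we construct over the manifold $Y\setminus B$ will not extend smoothly across $B$. The following estimates are a sufficient substitute.

\begin{defn}\label{tame}
Let $V$ be an open neighbourhood of $B$. A family $F$ over $V\setminus B$ is {\bf\em tamely $j$-admissible} if there are a continuous exhaustion $\rho$, a continuous function $g$ and a metric $\omega$, all defined on the whole of $Y$, such that
\begin{enumerate}[i)]
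\item $\rho(y)\leq F(y,x)\leq g(y)$;
\item $L_F-\omega$ is $q$-positive at every critical point of coindex $<j$.
\end{enumerate}
We call $\omega$ a {\bf\em margin} for $F$.
\end{defn}

\begin{lemma}\label{extend}
Suppose that the reduced space $B$ has a generating family in $r$ variables. Then there is an $n$-admissible family in $r$ variables over an open neighbourhood $V$ of $B$ in $Y$ whose restriction to $V\setminus B$ is tamely $n$-admissible.
\end{lemma}

\parag{Proof} Extend the given family to a smooth function $F_0$ on $Y\times I^r$. Cover $B$ by a locally finite sequence of small compact sets $K_a\subset B$. Let $f_a$ be a system of generators of the ideal of $B$ near $K_a$, and $\theta_a\geq 0$ a cut-off function equal to $1$ near $K_a$, the supports being locally finite. For constants $C_a>0$ put
$$ F:=F_0+\sum_aC_a\theta_a|f_a|^2. $$
Over $B$ this family has the same critical points and coindices as the given one. Over $K_a$ its Levi form is at least $L_{F_0}+C_a|df_a|^2$, and the kernel of $df_a$ in $T_yY$ is $T_yB$.

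The critical points of coindex $<n$ over $K_a$ form a compact set. At each of them $L_{F_0}$ has at least $\dim T_yB-q+1$ positive eigenvalues on $T_yB\oplus\C^J$. So for large $C_a$ the form $L_F$ has at least $\dim T_yY-q+1$ positive eigenvalues at all these points. By lemma \ref{basic} i), $F$ is then $n$-admissible over an open neighbourhood $W$ of $B$.

Choose a continuous exhaustion $\rho$ of $Y$ which grows so slowly that $\rho<F$ over $B$. Shrink $W$ so that $\rho<F$ over $W$, and take $V$ with closure in $W$. The critical points of coindex $<n$ over $\overline V$ form a set which is proper over $Y$, so lemma \ref{open} provides a margin. For $g$ take $\max_xF$. $\hfill\blacksquare$

\subsection{The family attached to a proper map.}

\begin{prop}\label{generic}
Let $\pi:X\to Y$ be a proper holomorphic map, where $X$ is $(q+k)$-complete and $k\geq 0$. Let $X^\circ$ be a locally closed complex submanifold of $X$ such that $\pi$ induces a proper surjective submersion $X^\circ\to Y\setminus B$ of relative dimension $\geq k$ at every point. Put $m:=4\dim X+1$. Then for each $j\geq 0$ there is a tamely $j$-admissible family over $Y\setminus B$ in $jm$ variables.
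\end{prop}

For a finite map one takes $k=0$, and $X^\circ$ is an unramified covering of $Y\setminus B$.

\parag{Notation} By Whitney's theorem there is an injective $C^\infty$ immersion $e$ of $X^\circ$ in the open cube $]-1,1[^m$. For $y\in Y\setminus B$ let $\Gamma_y$ be the image by $e$ of the fibre of $X^\circ$ over $y$. These are compact submanifolds which depend smoothly on $y$. Let $\Gamma$ be the set of $(y,u)$ with $u\in\Gamma_y$, and put
$$ h(y,u):=\int_{\Gamma_y}|u-z|^{-m}\,dv(z)\qquad\text{for } (y,u)\in\big((Y\setminus B)\times I^m\big)\setminus\Gamma. $$
Here $dv$ is the induced volume on each component of $\Gamma_y$ (the counting measure in dimension $0$). We put $h:=+\infty$ on $\Gamma$.

\begin{lemma}\label{potential}
\begin{enumerate}[i)]
\item Every critical point of $h$ lies over the open cube and has coindex $\geq 1$.
\item The function $h$ tends to $+\infty$ along $\Gamma$. There is an open neighbourhood $T$ of $\Gamma$ in $(Y\setminus B)\,\times\,]-1,1[^m$ which contains no critical point of $h$ and has the following property. For $(y,u)\in T$ there is a unique point $e(p(y,u))$ of $\Gamma_y$ nearest to $u$, the map $p:T\to X^\circ$ is smooth, and $p(y,\cdot)$ is a submersion onto the fibre over $y$.
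\end{enumerate}
\end{lemma}

\parag{Proof} On a face $|u_i|=1$ we have $u_i\,\partial h/\partial u_i<0$. The Laplacian of $|u|^{-m}$ in $\R^m$ is $2m|u|^{-m-2}>0$. This proves i).

The assertions on $p$ are the tubular neighbourhood theorem with parameters. In the following estimates the constants are uniform for $y$ in a compact subset of $Y\setminus B$. Let $u=z_0+\delta\nu$, where $z_0\in\Gamma_y$, $\nu$ is a unit normal vector at $z_0$ and $\delta>0$ is small. Let $l$ be the real dimension of $\Gamma_y$ at $z_0$; then $l\leq(m-1)/2$. The points with $|z-z_0|\leq\delta$ give $h\geq c\,\delta^{l-m}$, so $h$ tends to $+\infty$. Moreover
$$ -\frac1m\,\frac{\partial h}{\partial\nu}=\int_{\Gamma_y}\frac{\langle u-z,\nu\rangle}{|u-z|^{m+2}}\,dv(z)\qquad\text{and}\qquad\langle u-z,\nu\rangle\geq\delta-C|z-z_0|^2. $$
The points with $|z-z_0|\leq\delta$ contribute at least $c\,\delta^{l-m-1}\geq c\,\delta^{-(m+3)/2}$ to this integral. The integrand is negative only where $|z-z_0|\geq\sqrt{\delta/C}$, and there it is $O(\delta^{-(m+1)/2})$. So $\partial h/\partial\nu<0$ for small $\delta$. $\hfill\blacksquare$

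\parag{Proof of proposition \ref{generic}} Let $\varphi$ be a $(q+k)$-convex exhaustion of $X$. Both $\varphi$ and $\pi$ extend locally to ambient spaces, and $\pi$ is proper. So there is a metric $\omega$ on $Y$ such that $L\varphi-\pi^*\omega$ has at most $q+k-1$ non positive eigenvalues on each tangent space of $X^\circ$. At a point over $y$ this form therefore has at least $\dim T_yY-q+1$ positive eigenvalues. The same is true with $\psi=\chi\circ\varphi$ in place of $\varphi$, if $\chi$ is convex and $\chi'\geq 1$.

\smallskip
We first show that for such a $\psi$
\begin{equation}\label{branch}
L_{\psi\circ p}-\omega\ \text{ is $q$-positive at each point of $T$ where }\ d_u(\psi\circ p)=0.
\end{equation}
Take holomorphic coordinates $(y,z)$ on $X^\circ$ in which $\pi(y,z)=y$, so that $p(y,u)=(y,z(y,u))$. At the point considered $d_z\psi=0$. Hence the real Hessian of $\psi\circ p$ is the pull-back by $dp$ of the real Hessian $Q$ of $\psi$. Extending $Q$ and $dp$ by complex linearity we get
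$$ L_{\psi\circ p}(v,w)=Q(\xi,\bar\xi),\qquad\xi:=dp\Big(\sum v_a\frac{\partial}{\partial y_a}+\sum w_i\frac{\partial}{\partial u_i}\Big). $$
Let $\eta$ be a tangent vector of type $(1,0)$ to $X^\circ$ and put $v:=\pi_*\eta$. Since $p(y,\cdot)$ is a submersion onto the fibre, we can choose $w\in\C^m$, linearly in $\eta$, so that $\xi=\eta$. The pull-back of $L_{\psi\circ p}-\omega$ by $\eta\mapsto(v,w)$ is then $L\psi-\pi^*\omega$. This proves (\ref{branch}).

\smallskip
We now argue by induction on $j$. For $j=0$ take any smooth exhaustion of $Y$. Let $F(y,x)$ be tamely $j$-admissible, with a margin $\omega_1\leq\omega$. Since $F$ is bounded above by a continuous function on $Y$, we can choose $\psi$ as above with $\psi(z)>F(\pi(z),x)+2$ for all $z\in X^\circ$ and all $x$. Put $H:=\kappa h$, where the function $\kappa>0$ on $Y\setminus B$ is so small that
\begin{itemize}
\item $H<1$ outside $T$;
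\item the Levi form of $H(\cdot,u)$ at $y$ is $\geq-\omega_1/2$ for all $(y,u)\notin T$.
\end{itemize}
This is possible because the complement of $T$ is proper over $Y\setminus B$. Let $\theta$ be a smooth non decreasing function with $\theta(t)=0$ for $t\leq 1$, $\theta(t)<1$ for $t<2$ and $\theta(t)=1$ for $2\leq t\leq+\infty$. Define
$$ G(y,x,u):=\big(1-\theta(H)\big)\big(F+H\big)+\theta(H)\,\psi\circ p. $$
This is a smooth function, equal to $\psi\circ p$ near $\Gamma$. We have $F\leq G\leq\max_{\pi^{-1}(y)}\psi$, and the last function is locally bounded on $Y$. So condition i) of definition \ref{tame} holds.

Let $(y,x,u)$ be a critical point of $G$. If $H(y,u)\geq 2$, then $G-\psi\circ p$ vanishes to infinite order at this point, and (\ref{branch}) shows that $L_G-\omega$ is $q$-positive. If $1\leq H(y,u)<2$, then $(y,u)\in T\setminus\Gamma$. Along the segment from $e(p(y,u))$ through $u$ the map $p$ is constant, and the proof of lemma \ref{potential} allows us to assume that $\partial h/\partial\nu<0$ on $T\setminus\Gamma$, where $\nu$ is the direction of this segment. Hence
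$$ \frac{\partial G}{\partial\nu}=\Big(1-\theta(H)+\theta'(H)\big(\psi\circ p-F-H\big)\Big)\frac{\partial H}{\partial\nu}<0, $$
so this case does not occur.

There remains the case $H(y,u)<1$, where $G=F+H$ near the point. Then $(y,x)$ is critical for $F$ and $(y,u)$ is critical for $h$; in particular $(y,u)\notin T$. By lemma \ref{potential} i) the coindex of $G$ exceeds that of $F$. So if it is $<j+1$, the form $L_F-\omega_1$ is $q$-positive. Freezing $u$ and using the choice of $\kappa$, we conclude that $L_G-\omega_1/2$ is $q$-positive. Thus $G$ is tamely $(j+1)$-admissible. $\hfill\blacksquare$

\subsection{Passing from one family to another.}

Let $F$ and $F'$ be tamely $n$-admissible families over $V\setminus B$, in the same variables $x$, with a common margin $\omega$. We want a family which is a function of $F$ near $B$ and is built from $F'$ away from $B$. An inequality ``over'' a set $W\subset Y$ is meant to hold for all $y\in(W\cap V)\setminus B$ and all values of the auxiliary variables.

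By lemma 5 of [De.90] there is a function $s$ on $Y$ which is locally the sum of a plurisubharmonic function and a $C^\infty$ function, is equal to $-\infty$ on $B$, and is $C^\infty$ on $Y\setminus B$. So $e^s$ is continuous on $Y$, and $Ls\geq-C\omega$ on $Y\setminus B$ for some continuous function $C\geq 0$ on $Y$.

\parag{Notation} Let $\mathcal K$ be the set of smooth convex functions $\chi$ on $\R$ with $\chi>0$, $\chi'>0$, $\chi'(F)\geq C$ and $\chi'(F')\geq C$. It is stable under addition. For $\chi\in\mathcal K$ put
$$ F_\chi:=F+e^{\chi(F)},\qquad F^\chi:=F+e^{\chi(F)+s}, $$
and define $F'_\chi$ and $F'^{\chi}$ in the same way.\\

Condition i) of definition \ref{tame} has two consequences which we use without further mention.
\begin{itemize}
\item Let $g$ be continuous on $Y$ and let $U$ be an open neighbourhood of $B$. There is $\chi\in\mathcal K$ with $\chi(F)>g$ over $Y$ and $\chi(F)+s>g$ over $Y\setminus U$.
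\item For each $\chi\in\mathcal K$ we have $\chi(F)+s<-1$ over some open neighbourhood of $B$.
\end{itemize}
The same statements hold for $F'$.

\begin{lemma}\label{convex}
For $\lambda,\chi\in\mathcal K$ and constants $a,b\geq 0$, the family $P:=F+a\,e^{\lambda(F)}+b\,e^{\chi(F)+s}$ is tamely $n$-admissible with margin $\omega$.
\end{lemma}

\parag{Proof} For fixed $y$, $P$ is a function of $F$ with positive derivative. So $P$ and $F$ have the same critical points, with the same coindices. On a subspace where $L_F\geq\omega$, the Levi form of $\chi(F)+s$ is at least $(\chi'(F)-C)\,\omega\geq 0$, and that of $\lambda(F)$ is $\geq 0$ as well. The same then holds for their exponentials, so $L_P\geq L_F$ on this subspace. The bounds are clear. $\hfill\blacksquare$

\begin{prop}\label{neck}
Let $0\leq j\leq n$ and let $U\subset V$ be an open neighbourhood of $B$. There are a continuous function $g$ on $Y$ and $\chi_0\in\mathcal K$ with the following property. For every $\chi\in\mathcal K$ with $\chi\geq\chi_0$ there is a tamely $j$-admissible family $M$ over $V\setminus B$, in the variables $x$ and $j$ further variables, such that
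\begin{enumerate}[(a)]
\item $M=F_\lambda$ over some neighbourhood of $B$, for some $\lambda\in\mathcal K$;
\item $M=F'^{\chi}$ over some neighbourhood of $Y\setminus U$;
\item $M\leq g+e^{\chi(F')+s}$.
\end{enumerate}
\end{prop}

It is essential for the induction that $g$ does not depend on $\chi$.

\parag{Proof} We use induction on $j$, for the two ordered pairs $(F,F')$ and $(F',F)$ at the same time. For $j=0$ fix $\lambda$ and put $M:=(1-t)F_\lambda+tF'^{\chi}$, where $t:Y\to[0,1]$ is smooth, equal to $0$ near $B$ and to $1$ near $Y\setminus U$. Any continuous $g\geq\max(F_\lambda,F')$ will do.

Assume the result for some $j<n$. We shall place $F_\lambda$ and $F'^{\chi}$ at the two ends of a new interval, and a lower $j$-admissible family in its middle.

\smallskip
-- {\em Choice of three families.} Take an open neighbourhood $U_1$ of $B$ with closure in $U$. Choose $\nu\in\mathcal K$ with $\nu(F)+s>0$ over $Y\setminus U_1$. Then choose an open neighbourhood $U_2\subset U_1$ of $B$ over which $\nu(F)+s<-1$. The induction hypothesis for the pair $(F',F)$ and for $U_2$ gives $g_1$ and $\chi_1$. Choose $\lambda\in\mathcal K$ with
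$$ \lambda\geq\chi_1\qquad\text{and}\qquad F+\tfrac12e^{\lambda(F)}>g_1+9. $$
Let $P$ be the tamely $j$-admissible family which the induction hypothesis gives for the function $\lambda+\nu$, and put $A:=F_\lambda$. Over $U_2$, property (c) gives $P\leq g_1+e^{\lambda(F)}e^{\nu(F)+s}<g_1+\frac12e^{\lambda(F)}$. Together with (b) this yields
\begin{equation}\label{left}
\begin{gathered}
A>P+9\ \text{ over } U_2,\qquad A<P\ \text{ over } Y\setminus U_1,\\
P=F^{\lambda+\nu}\ \text{ over a neighbourhood of } Y\setminus U_2.
\end{gathered}
\end{equation}
By (a) we have $P=F'_\mu$ over an open neighbourhood $U_3\subset U_2$ of $B$, with $\mu\in\mathcal K$. Choose $\chi_0\in\mathcal K$ with $F'^{\chi_0}>P+9$ over $Y\setminus U_3$, and a continuous function $g$ on $Y$ with $g\geq\max(A,P+9,F')$.

Now let $\chi\geq\chi_0$ be given and put $A':=F'^{\chi}$. Let $U_4\subset U_3$ be an open neighbourhood of $B$ over which $\chi(F')+s<0$. Since $\mu>0$, we have
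\begin{equation}\label{right}
\begin{gathered}
A'>P+9\ \text{ over } Y\setminus U_3,\qquad A'<P\ \text{ over } U_4,\\
P=F'_\mu\ \text{ over } U_3.
\end{gathered}
\end{equation}

-- {\em The new variable.} Choose a smooth function $c:Y\to[-2,2]$ such that $c\geq 0$ on $U_1$, $c\leq 0$ outside $U_4$, $c=2$ on an open neighbourhood $O\subset U_4$ of $B$, and $c=-2$ on an open neighbourhood $O'$ of $Y\setminus U$. Then $O'$ does not meet $U_1$. Let $\omega_1\leq\omega$ be a margin for $P$. Let $0<\kappa\leq 1$ be a function on $Y\setminus B$, so small that the Levi form of $\kappa\,(u-c)^2$ is $\geq-\omega_1/2$ for every constant $u\in I$. Note that $0\leq\kappa\,(u-c)^2\leq 9$.

Let $\beta:I\to[0,1]$ be smooth and non decreasing, with $\beta(u)=0$ for $u\leq 1/2$, $\beta(1)=1$ and $\beta'(1)>0$. Put $\alpha(u):=\beta(-u)$ and
$$ G:=\big(1-\alpha(u)-\beta(u)\big)\big(P+\kappa\,(u-c)^2\big)+\alpha(u)A+\beta(u)A'. $$
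Writing $P_u:=P+\kappa\,(u-c)^2$ we have
\begin{equation}\label{du}
\frac{\partial G}{\partial u}=\alpha'(u)(A-P_u)+\beta'(u)(A'-P_u)+2\kappa\,(1-\alpha-\beta)(u-c).
\end{equation}
We claim that $G$ is tamely $(j+1)$-admissible with margin $\omega_1/2$. The bounds are clear. Consider a critical point of $G$ over $y$, with last coordinate $u$.
\begin{itemize}
\item Suppose $u=0$. Then $G=P_u$ near the point. So the point is critical for $P$, and the coindex of $G$ is that of $P$ plus one. If it is $<j+1$, then $L_P-\omega_1$ is $q$-positive, and so is $L_G-\omega_1/2$.
\item Suppose $u<0$ and $y\in U_2$. Then $c(y)\geq 0$ and $A>P+9$. By (\ref{du}), $\partial G/\partial u<0$ on $]-1,0[$. Hence $u=-1$, and freezing $u$ gives the family $A$. We conclude by lemmas \ref{basic} ii) and \ref{convex}, since $j+1\leq n$.
\item Suppose $u<0$ and $y\notin U_2$. By (\ref{left}), freezing $u$ gives near $y$ the family
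$$ F+\alpha\,e^{\lambda(F)}+(1-\alpha)\,e^{(\lambda+\nu)(F)+s}+(1-\alpha)\,\kappa\,(u-c)^2. $$
The last term depends only on $y$. We conclude by the same two lemmas and the choice of $\kappa$.
\item Suppose $u>0$. If $y\notin U_3$, then $c(y)\leq 0$ and $A'>P+9$, so $u=1$ and the frozen family is $A'$. If $y\in U_3$, the frozen family is $(1-\beta)F'_\mu+\beta F'^{\chi}+(1-\beta)\,\kappa\,(u-c)^2$. We conclude as in the two preceding cases.
\end{itemize}

-- {\em The two ends.} Over $O$ we have $c=2$ and $A'<P\leq P_u<A$. So by (\ref{du}), $\partial G/\partial u<0$ for $-1<u\leq 1$. In the same way $\partial G/\partial u>0$ over $O'$ for $-1\leq u<1$.

Choose smooth functions $\tau,\tau':Y\to[0,1]$ with supports in $O$ and $O'$, equal to $1$ near $B$ and near $Y\setminus U$ respectively. After composing them with a suitable function of one variable, we may assume that all their derivatives vanish wherever they take the value $1$. Put
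$$ M:=(1-\tau-\tau')\,G+\tau A+\tau'A'. $$
Near a point outside $O\cup O'$ we have $M=G$. Let $y\in O$. If $\tau(y)=1$, then $M-A$ vanishes to infinite order over $y$. If $\tau(y)<1$, then $\partial M/\partial u=(1-\tau)\,\partial G/\partial u$, so every critical point over $y$ has $u=-1$. Freezing $u=-1$ gives exactly the family $A$ near $y$. The points of $O'$ are treated in the same way, with $A'$ and $u=1$.

Hence $M$ is tamely $(j+1)$-admissible. It satisfies (a) and (b) by construction, and (c) because $M\leq\max(A,P+9,A')$. $\hfill\blacksquare$

\begin{cor}\label{glue}
Suppose that $B$ has a generating family in $r$ variables, and that there is a tamely $n$-admissible family $F'$ over $Y\setminus B$ in $r'$ variables. Then $Y$ has a generating family in $r+r'+n$ variables.
\end{cor}

\parag{Proof} Let $F$ and $V$ be given by lemma \ref{extend}, and regard $F$ and $F'$ as families in the same $r+r'$ variables. Apply proposition \ref{neck} with $j=n$ and with $\overline U\subset V$. Extend the resulting family $M$ by $F'^{\chi}$ outside $V$ and by $F_\lambda$ across $B$. The family $F_\lambda$ is smooth over $V$. It is $n$-admissible there, being a convex function of $F$ with positive derivative. The extended family is bounded below by an exhaustion over $Y\setminus B$, hence over $Y$ by continuity. $\hfill\blacksquare$

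\section{Proper images}

\subsection{The descent theorem.}

\begin{thm}\label{main}
Let $\pi:X\to Y$ be a proper surjective holomorphic map and suppose that $X$ is stably $q$-complete. Then $Y\times\PP^N$ is $(q+N)$-complete for all large $N$. In particular $Y$ is stably $q$-complete.\\
If $X$ is $q$-complete, $\pi$ is finite and $n:=\dim Y\geq 1$, this holds for every $N\geq 14\,n^4$.
\end{thm}

Note that the last bound depends neither on the degree of $\pi$ nor on the embedding dimensions of $Y$, which may both be unbounded.

\parag{Proof} Let $Z$ be a connected compact complex manifold of dimension $k$ such that $X\times Z$ is $(q+k)$-complete. Put $n:=\max(1,\dim Y)$ and $m:=4(\dim X+k)+1$. We show by induction on $\dim S$ that every non empty analytic subset $S$ of $Y$ has a generating family in at most $n(m+1)\dim S$ variables. The integer $n$ in definition \ref{adm} stays fixed during the induction. If $\dim S=0$, any exhaustion of $S$ will do.

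Let $\dim S>0$ and let $S_i$ be the irreducible components of $S$. By Remmert's theorem and Baire's theorem, an analytic subset of $X$ whose image is $S_i$ has an irreducible component whose image is $S_i$. Choose an irreducible analytic subset $X_i$ of $X$ with $\pi(X_i)=S_i$, of least possible dimension. Then every proper analytic subset of $X_i$ is mapped onto a proper analytic subset of $S_i$.

Let $\Sigma_i$ be the set of points of $X_i$ which are singular on $X_i$, or lie over the singular set of $S$, or at which $\pi:X_i\to S_i$ is not a submersion. It is an analytic subset, and $\Sigma_i\neq X_i$ by Sard's theorem. So
$$ B:=\mathrm{Sing}(S)\cup\bigcup_i\pi(\Sigma_i) $$
is a nowhere dense analytic subset of $S$. The manifold
$$ X^\circ:=\bigcup_i\big(X_i\setminus\pi^{-1}(B)\big)\times Z $$
is mapped onto $S\setminus B$ by a proper submersion of relative dimension $\geq k$. The space $\pi^{-1}(S)\times Z$ is $(q+k)$-complete and proper over $S$. So proposition \ref{generic} gives a tamely $n$-admissible family over $S\setminus B$ in at most $nm$ variables. If $B$ is empty, this is a generating family on $S$. Otherwise we conclude by corollary \ref{glue} and the induction hypothesis for $B$.

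Taking $S=Y$ and applying proposition \ref{realize} we obtain the first assertion. In the situation of the second one, $Z$ is a point and $m=4n+1$. So $Y$ has a generating family in $r\leq n^2(4n+2)\leq 6n^3$ variables, and $(r+1)(n+1)\leq 14\,n^4$. $\hfill\blacksquare$

\begin{cor}\label{equiv}
A complex space $Y$ is stably $q$-complete if and only if it has a generating family, and if and only if $Y\times\PP^N$ is $(q+N)$-complete for all large $N$.
\end{cor}

\parag{Proof} Apply the preceding proof to the identity map, and use proposition \ref{realize}. $\hfill\blacksquare$

\parag{Remarks}
\begin{enumerate}[i)]
\item The theorem shows that $Y$ is stably $q$-complete when its normalization is $q$-complete, when all its irreducible components are $q$-complete, or when it is the quotient of a $q$-complete space by a finite group.
\item Let $\pi:X\to Y$ be a proper surjective smooth morphism with fibres of pure dimension $k$, and suppose that $X$ is $(q+k)$-complete. Then $Y$ is stably $q$-complete. The proof is the same, with $B:=\mathrm{Sing}(S)$ and $X^\circ:=\pi^{-1}(S\setminus B)$.
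\end{enumerate}

\subsection{Cohomology and homotopy type.}

We use three known results. On a $p$-complete space the cohomology of every coherent sheaf vanishes in degrees $\geq p$ ([A-G.62]). A $p$-complete space of dimension $d$ has the homotopy type of a CW complex of dimension at most $d+p-1$ ([H.86]). If $l\geq 3$, a connected CW complex whose homology and cohomology with arbitrary local coefficients vanish in degrees $>l$ has the homotopy type of a complex of dimension at most $l$ ([W.65], theorem E).

\begin{thm}\label{appl}
Let $Y$ be an $n$-dimensional complex space which is the image of a $q$-complete space by a proper holomorphic map.
\begin{enumerate}[i)]
\item $H^i(Y,\mathcal F)=0$ for every coherent sheaf $\mathcal F$ and every $i\geq q$.
\item $Y$ has the homotopy type of a CW complex of dimension at most $n+q-1$.
\item Suppose that $Y$ is a connected manifold. Every compact set $K\subset Y$ is contained in a compact set $K'$ such that, for $1\leq i\leq n-q$, each continuous map $(D^i,\partial D^i)\to(Y,Y\setminus K')$ is homotopic, with fixed boundary, to a map into $Y\setminus K$.
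\end{enumerate}
\end{thm}

For a finite map, i) is the theorem of V\^aj\^aitu [V.94] in the case of a $q$-complete source.

\parag{Proof} Fix $N$ such that $W:=Y\times\PP^N$ is $(q+N)$-complete.

\smallskip
-- Proof of i). Let $\mathcal G$ be the pull-back of $\mathcal F$ to $W$, twisted by $\mathcal O(-N-1)$. Its $N$-th direct image on $Y$ is $\mathcal F$ and the other ones vanish. So $H^i(Y,\mathcal F)\simeq H^{i+N}(W,\mathcal G)=0$ for $i\geq q$.

\smallskip
-- Proof of ii). Put $l:=n+q-1$. The space $W$ has the homotopy type of a complex of dimension at most $l+2N$. For every local system $\mathcal L$ of abelian groups on $Y$, the group $H^i(Y,\mathcal L)$ is a direct factor of $H^{i+2N}(W,\mathcal L)$, and likewise in homology. So these groups vanish for $i>l$. As $Y$ is triangulable, Wall's theorem gives the result when $l\geq 3$. If $q=1$, then $Y$ is Stein by i), and Hamm's theorem applies to $Y$ itself. In the remaining cases $q\geq 2$ and $n\leq 1$, so that $2n\leq l$.

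\smallskip
-- Proof of iii). After a small perturbation we have a $(q+N)$-convex exhaustion $\Phi$ of $W$ which is a Morse function. Its Levi form is positive on a complex subspace of dimension $n-q+1$ at each point. At a critical point, a real subspace of this space on which the Hessian is negative contains no complex line. So the Hessian has at least $n-q+1$ positive eigenvalues.

Let $t$ be a regular value of $\Phi$ larger than its maximum on $K\times\PP^N$, and let $K'$ be the projection of $\{\Phi\leq t\}$ to $Y$. By Morse theory for $-\Phi$, the space $W$ is obtained from $\{\Phi\geq t\}$, up to homotopy, by attaching cells of dimension $\geq n-q+1$. Lift the given map to $W$ with a constant second component, deform it with fixed boundary into $\{\Phi\geq t\}$, and project to $Y$. $\hfill\blacksquare$

\parag{Example} Let $S\subset\PP^5$ be the Veronese surface and $Y:=\PP^5\setminus S$. The use of this manifold in the theory of $q$-convexity goes back to Barth. Its rational homology vanishes in degrees $\geq 5$. On the other hand the restriction $H^2(\PP^5,\mathbb Z/2)\to H^2(S,\mathbb Z/2)$ is zero, so
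$$ H_8(Y,\mathbb Z/2)\simeq H^2(\PP^5,S;\mathbb Z/2)\neq 0. $$
By ii), no $3$-complete space admits a proper holomorphic map onto $Y$. In particular no ramified covering of $Y$ is $3$-complete, whatever the parity of its degree.

\parag{Remark} By the proof of i), a stably $1$-complete space is Stein. So for $q=1$ theorem \ref{main} gives back Narasimhan's theorem. We do not know whether every stably $q$-complete space is $q$-complete. By theorem \ref{main}, a positive answer would settle the original question, for all proper maps at once.

\parag{References}
\begin{itemize}
\item{[A-G.62]} Andreotti, A. and Grauert, H. {\it Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962), pp. 193-259.
\item{[C.97]} Col\c{t}oiu, M. {\it $q$-convexity. A survey}, in Complex analysis and geometry (Trento, 1995), Pitman Res. Notes Math. Ser. 366 (1997), pp. 83-93.
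\item{[De.90]} Demailly, J.-P. {\it Cohomology of $q$-convex spaces in top degrees}, Math. Z. 204 (1990), pp. 283-295.
\item{[D-F.85]} Diederich, K. and Forn\ae ss, J. E. {\it Smoothing $q$-convex functions and vanishing theorems}, Invent. Math. 82 (1985), pp. 291-305.
\item{[H.86]} Hamm, H. {\it Zum Homotopietyp $q$-vollst\"andiger R\"aume}, J. Reine Angew. Math. 364 (1986), pp. 1-9.
\item{[I.15]} Ioni\c{t}\u{a}, G.-I. {\it Invariance of $q$-completeness with corners under finite holomorphic surjective maps}, Bull. Belg. Math. Soc. Simon Stevin (2015).
\item{[M.56]} Milnor, J. {\it Construction of universal bundles II}, Ann. of Math. 63 (1956), pp. 430-436.
\item{[N.62]} Narasimhan, R. {\it A note on Stein spaces and their normalisations}, Ann. Scuola Norm. Sup. Pisa 16 (1962), pp. 327-333.
\item{[O.84]} Ohsawa, T. {\it Completeness of noncompact analytic spaces}, Publ. RIMS Kyoto Univ. 20 (1984), pp. 683-692.
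\item{[V.94]} V\^aj\^aitu, V. {\it Invariance of cohomological $q$-completeness under finite holomorphic surjections}, Manuscripta Math. 82 (1994), pp. 113-124.
\item{[Vi.92]} Viterbo, C. {\it Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), pp. 685-710.
\item{[W.65]} Wall, C. T. C. {\it Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), pp. 56-69.
\end{itemize}

\end{document}
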